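\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Maximally Positive Polynomial Systems\\ on Dilated Lattice Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a lattice polytope \emph{maximally positive} if it supports a real polynomial system which attains Kouchnirenko's bound with positive solutions only. Bihan and Spaenlehauer proved that polytopes with a regular, unimodular and balanced triangulation have this property. We show that after dilation no hypothesis is needed: for every lattice polytope $P$, all sufficiently large dilates $mP$ are maximally positive. For polygons every $m\geq 2$ works, and this is optimal. In any dimension, every even $m$ works as soon as $P$ has a regular unimodular triangulation, balanced or not. We also weaken the unimodularity assumption. For every $P$ and all $m$ in an arithmetic progression, this gives explicit maximally positive systems on $mP$ with only $O(m)$ monomials.
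\end{abstract}

\section{Introduction}

The number of complex solutions of a general sparse polynomial system is a volume. When the coefficients are real, one would like to know how many of these solutions can be real, and how many can be \emph{positive}, that is, have positive real coordinates. The second number is the relevant one when the unknowns are concentrations, lengths or probabilities. It is also the harder one to control, because signs matter.

Let $P\subset\R^d$ be a lattice polytope, always assumed to be $d$-dimensional, and let $\Vol(P)$ be $d!$ times its Euclidean volume. By Kouchnirenko's theorem \cite{Kou}, a system of $d$ Laurent polynomials with exponents in $P$ has at most $\Vol(P)$ non-degenerate solutions in $(\C^*)^d$. If the coefficients are general, it has exactly $\Vol(P)$ solutions there. We say that $P$ is \emph{maximally positive} if some real system with exponents in $P\cap\Z^d$ has $\Vol(P)$ non-degenerate positive solutions. After a small perturbation of its coefficients, such a system has no other toric solution, so it is maximally positive in the sense of Bihan \cite{B}.

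Bihan and Spaenlehauer proved that $P$ is maximally positive if it has a regular triangulation which is \emph{unimodular} (its $d$-simplices have volume one) and \emph{balanced} (its vertices have a proper coloring with $d+1$ colors) \cite[Theorem~3.7]{BSp}. They checked these hypotheses on order polytopes, alcoved polytopes and some other families. The aim of this paper is to treat all lattice polytopes.

\smallskip

{\bf Main results.} Not every lattice polygon is maximally positive. Our first result says that, in every dimension, all obstructions disappear under dilation.

\begin{maintheorem}\label{thm:A}
Let $P\subset\R^d$ be a lattice polytope and let $U$ be a nonempty open subset of $\R_{>0}^d$. There is an integer $m_0$ with the following property. For all $m_1,\ldots,m_d\geq m_0$, there are real Laurent polynomials with Newton polytopes $m_1P,\ldots,m_dP$ which have exactly $m_1\cdots m_d\Vol(P)$ common zeros in $(\C^*)^d$, all non-degenerate and contained in $U$. In particular, $mP$ is maximally positive for every $m\geq m_0$.
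\end{maintheorem}

The second result gives explicit dilation factors. In the plane it determines the optimal threshold.

\begin{maintheorem}\label{thm:B}
\begin{enumerate}
\item For every lattice polygon $P$ and every $m\geq2$, the polygon $mP$ is maximally positive. For $m=1$ this fails for infinitely many pairwise non-equivalent polygons.
\item If a lattice polytope $P$ has a regular unimodular triangulation, then $mP$ is maximally positive for every even $m\geq 2$.
\end{enumerate}
\end{maintheorem}

The second part removes balancedness from the theorem of Bihan and Spaenlehauer at the cost of a factor $2$. One may instead keep balancedness and relax unimodularity: apart from a parity condition, it suffices that each simplex be smooth at its vertex of one fixed color (Theorem~\ref{thm:smooth}). Every polytope has a dilate with such a triangulation, and the resulting systems are very sparse.

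\begin{maintheorem}\label{thm:C}
For every lattice polytope $P$ there are integers $N$ and $K$ such that, for every positive multiple $m$ of $N$, the polytope $mP$ is the Newton polytope of a maximally positive system with at most $Km$ monomials in total.
\end{maintheorem}

By comparison, a system built on a unimodular triangulation of $mP$ uses on the order of $m^d$ monomials. Theorems~\ref{thm:B} and~\ref{thm:C} are proved by patchworking. The proof of Theorem~\ref{thm:A} uses the real toric variety of $P$ and Jacobians of real curves, and it gives no value for $m_0$. We do not know whether, for $d\geq3$ and $U=\R_{>0}^d$, one can take $m_0$ depending only on $d$.

\smallskip

{\bf Related works.} Sturmfels \cite{St} showed that a regular unimodular triangulation yields a system with $\Vol(P)$ \emph{real} solutions. By the theorem of Knudsen, Mumford and Waterman \cite{KKMS}, some dilate of any $P$ has such a triangulation. Liu \cite{Liu} obtained unimodular triangulations of all large dilates, and indicates that they can be made regular. These triangulations need not be balanced, so they do not give positivity. Bertrand \cite{Ber} used dilations to construct asymptotically maximal complete intersections in toric varieties. The sufficient condition of \cite{BSp} also follows from work of Soprunova and Sottile \cite[Lemma~3.9]{SS}, and maximally positive circuits were classified by Bihan \cite{B}. The fewnomial part of \cite{BSp} has been superseded by Bihan, Santos and Spaenlehauer \cite{BSS} and recently by Bihan \cite{B26}. We do not improve those fewnomial bounds.

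We use several ideas from elsewhere. Our patchworking lemma is the usual form of Viro's method for systems \cite{St3,BSp,B26}. The weights in Section~\ref{sec:double} depend linearly on the index of the vertices, as in \cite{B26}, and the construction of Section~\ref{sec:plane} is in the spirit of floor decompositions \cite{BM}. Lemma~\ref{lem:curve} is a variant, with essentially the same proof, of Scheiderer's theorem that divisors of large degree on a real curve with real points are equivalent to sums of real points \cite{Sch}; see \cite{BKP} for quantitative aspects. Reaching all large dilates from two coprime ones is also the strategy of \cite{Liu}.

\smallskip

{\bf Organization of the paper.} Section~\ref{sec:smooth} relaxes unimodularity and proves Theorem~\ref{thm:C}. Section~\ref{sec:double} removes balancedness, and Section~\ref{sec:plane} treats polygons; together they prove Theorem~\ref{thm:B}. In Section~\ref{sec:top} we show that real toric varieties carry no topological obstruction to maximal positivity. We deduce Theorem~\ref{thm:A} in Section~\ref{sec:large}, which ends with open questions.

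\section{Balanced triangulations with a smooth color}\label{sec:smooth}

We first state the form of Viro's method that we need. Let $\mathcal A\subset\R^d$ be finite. For $j=1,\ldots,d$, let $f_j=\sum_{a\in\mathcal A}c_{j,a}x^a$ have real, possibly zero, coefficients, and let $\nu_j:\mathcal A\to\R$ be a height function. For $t>0$ put
\[
f_{j,t}=\sum_{a\in\mathcal A}c_{j,a}\,t^{\nu_j(a)}x^a .
\]
The \emph{truncation} of $f_j$ to a subset of $\R^d$ is the sum of its terms with exponent in that subset. For $w\in\R^d$, let $f_j^w$ be the truncation of $f_j$ to the set of points of $\mathcal A$ where $\nu_j+\langle w,\cdot\rangle$ is minimal.

\begin{lemma}\label{lem:viro}
Let $w_1,\ldots,w_k\in\R^d$ be distinct. Assume that $f_1^{w_i}=\dots=f_d^{w_i}=0$ has at least $n_i$ non-degenerate positive solutions. Then for small $t>0$, the system $f_{1,t}=\dots=f_{d,t}=0$ has at least $n_1+\dots+n_k$ non-degenerate positive solutions.
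\end{lemma}

\begin{proof}
Fix $w=w_i$ and substitute $x=t^wy$, coordinatewise. Divided by a suitable power of $t$, the function $f_{j,t}(t^wy)$ tends to $f_j^w(y)$ as $t\to0$, in the $C^1$ topology on compact subsets of $\R_{>0}^d$. By the implicit function theorem, each of the $n_i$ solutions $y$ gives a non-degenerate solution $t^wy(t)$ with $y(t)\to y$. Since $\log(t^wy(t))/\log t\to w$, different weights give different solutions for small $t$.
\end{proof}

A triangulation $\Gamma$ of $P$ is \emph{regular} if its $d$-simplices are the domains of linearity of a convex function $\nu$ on $P$. If all the $\nu_j$ equal $\nu$, and $w$ is minus the gradient of $\nu$ on a $d$-simplex $\sigma$, then $f_j^w$ is the truncation of $f_j$ to $\sigma$. The numbers of solutions of the truncated systems therefore add up.

Let $\Gamma$ be a balanced triangulation of $P$ with vertices in $\Z^d$, colored by $0,1,\ldots,d$. For $j\geq1$, let $\Gamma_j$ be the graph formed by the edges whose endpoints have colors $0$ and $j$. An edge $[o,o+cb]$, with $b\in\Z^d$ primitive and $c\geq 1$, has \emph{lattice length} $c$.

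\begin{definition}\label{def:smooth}
The colored triangulation $\Gamma$ is \emph{admissible} if
\begin{enumerate}
\item in each $d$-simplex, the primitive vectors along the edges leaving the vertex of color $0$ form a basis of $\Z^d$;
\item every cycle in each graph $\Gamma_j$ has even total lattice length.
\end{enumerate}
\end{definition}

A balanced unimodular triangulation is admissible, because its edges have length one and the graphs $\Gamma_j$ are bipartite. The next theorem thus contains the criterion of \cite{BSp}.

\begin{theorem}\label{thm:smooth}
If $P$ has a regular admissible triangulation $\Gamma$, then $P$ is maximally positive. Moreover, the system can be supported on the lattice points of the edges of $\Gamma_1,\ldots,\Gamma_d$.
\end{theorem}

\begin{proof}
For each $c\geq1$, fix $p_c(T)=\prod_{i=1}^c(1-\rho_iT)$, where the $\rho_i$ are distinct positive numbers with product $1$. By the second condition, the vertices of $\Gamma_j$ can be given signs $\varepsilon_j$ such that $\varepsilon_j(o)\varepsilon_j(a)=(-1)^c$ for every edge $[o,a]$ of length $c$. Let $f_j$ be the polynomial supported on the edges of $\Gamma_j$ whose truncation to each edge $[o,o+cb]$, with $o$ of color $0$, is
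\[
\varepsilon_j(o)\,x^o\,p_c(x^b).
\]
This is consistent, since the coefficient at a vertex $v$ is $\varepsilon_j(v)$ for every edge containing $v$.

Let $\sigma$ be a $d$-simplex with vertex $o$ of color $0$ and vertices $o+c_jb_j$ of color $j$. The support of $f_j$ meets $\sigma$ only along the edge $[o,o+c_jb_j]$. Hence the truncated system is equivalent to
\[
p_{c_1}(x^{b_1})=\dots=p_{c_d}(x^{b_d})=0 .
\]
It has $c_1\cdots c_d$ non-degenerate positive solutions, and $c_1\cdots c_d=\Vol(\sigma)$ by the first condition. Lemma~\ref{lem:viro} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Translate $P$ so that it contains the origin. For each facet $F$ not containing $0$, let $\psi_F$ be the linear form equal to $1$ on $F$, and put $\psi=\max_F\psi_F$. The cones over these facets form a fan whose support is the cone generated by $P$. On this support, they are the domains of linearity of the convex function $\psi$.

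A sequence of star subdivisions refines this fan to a smooth fan \cite[Theorem~11.1.9]{CLS}. Let $\Sigma$ be the barycentric subdivision of the smooth fan, which is obtained by further star subdivisions. Its rays are generated by the vectors $b_\tau$, where $\tau$ is a nonzero cone of the smooth fan and $b_\tau$ is the sum of its primitive generators. Its maximal cones correspond to complete flags $\tau_1\subset\dots\subset\tau_d$, and $b_{\tau_1},\ldots,b_{\tau_d}$ is a basis of $\Z^d$. Give $b_\tau$ the color $\dim\tau$.

The maximal cones of $\Sigma$ are still the domains of linearity of a convex function. Indeed, at each star subdivision it suffices to subtract a small multiple of the piecewise linear function which is $1$ on the generator of the chosen ray and $0$ on the other rays.

Choose $N$ such that all the numbers $N/\psi(b_\tau)$ are integers, and let $m$ be a multiple of $N$. Then $\Sigma$ cuts $mP$ into lattice simplices, with vertices $0$ and $mb_\tau/\psi(b_\tau)$. Give the origin the color $0$. This triangulation is regular and balanced, and it is admissible because each $\Gamma_j$ is a tree. Theorem~\ref{thm:smooth} gives a system with at most $1+m\sum_\tau1/\psi(b_\tau)$ monomials.
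\end{proof}

\begin{example}
The triangle $P=\conv\{(1,0),(0,1),(-1,-1)\}$ is not maximally positive (it is equivalent to $P_1$ in Proposition~\ref{prop:triangles}). Joining the origin to $(2,0)$, $(0,2)$, $(-1,0)$ and $(-2,-2)$ gives an admissible triangulation of $2P$, with triangles of volumes $4,2,2,4$. With $p(T)=1-3T+T^2$, the corresponding system
\[
p(tx)-\frac tx=0,\qquad p(ty)+p\Big(\frac t{xy}\Big)-1=0
\]
has $12=\Vol(2P)$ positive solutions for small $t>0$.
\end{example}

\section{Triangulations which are not balanced}\label{sec:double}

In \cite[Theorem~2.4]{BSp}, a simplex contributes a positive solution only if it is positively decorated. We now show that after doubling, every simplex contributes $2^d$ solutions, whatever the triangulation.

Let $\Gamma$ be a regular triangulation of $P$ with vertices $v_1,\ldots,v_n$ and convex function $\nu$. For $s>0$ and $j=1,\ldots,d$, put
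\begin{equation}\label{eq:double}
q_j=\sum_{i=1}^n s^{2ji}x^{2v_i}-3\sum_{[v_i,v_{i'}]\text{ edge of }\Gamma}s^{j(i+i')}x^{v_i+v_{i'}} .
\end{equation}
Let $q_{j,t}$ be the deformation of $q_j$ given by the heights $a\mapsto2\nu(a/2)$, which induce the triangulation $2\Gamma$ of $2P$. We write $\rho=(3+\sqrt5)/2$, so that $1-3T+T^2$ has roots $\rho^{\pm1}$.

\begin{theorem}\label{thm:double}
Let $k$ be the number of $d$-simplices of $\Gamma$. If $s$ is large and then $t>0$ is small, the system $q_{1,t}=\dots=q_{d,t}=0$ has at least $2^dk$ non-degenerate positive solutions.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:viro}, it suffices to find $2^d$ solutions of the truncation to $2\sigma$ for each $d$-simplex $\sigma$, when $s$ is large. Let $i_0<\dots<i_d$ be the indices of the vertices of $\sigma$. Define $\omega_0=0$ and $\omega_l=\omega_{l-1}-l(i_l-i_{l-1})$. Introduce coordinates $y_1,\ldots,y_d$ on the positive orthant by
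\[
x^{v_{i_l}-v_{i_0}}=s^{\omega_l}y_l ,
\]
and put $y_0=1$. With $e_{j,l}=\omega_l+ji_l$, the truncation of $q_j$ is $x^{2v_{i_0}}$ times
\[
\sum_{l}s^{2e_{j,l}}y_l^2-3\sum_{l<l'}s^{e_{j,l}+e_{j,l'}}y_ly_{l'} .
\]
We have $e_{j,l}-e_{j,l-1}=(j-l)(i_l-i_{l-1})$, so $e_{j,l}$ is maximal exactly for $l\in\{j-1,j\}$. After division by $s^{2e_{j,j}}$, the polynomial above therefore tends to $y_{j-1}^2-3y_{j-1}y_j+y_j^2$ as $s\to\infty$. The limit system has the $2^d$ non-degenerate positive solutions $y_j/y_{j-1}=\rho^{\pm1}$, and they persist for large $s$.
\end{proof}

\begin{corollary}\label{cor:even}
If $P$ has a regular unimodular triangulation, then $mP$ is maximally positive for every even $m\geq2$.
\end{corollary}

\begin{proof}
For $m=2$, apply Theorem~\ref{thm:double} with $k=\Vol(P)$. For $m=2r$, apply the same argument to $rP$, which also has a regular unimodular triangulation \cite[Theorem~4.8]{HPPS}.
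\end{proof}

\section{Dilates of lattice polygons}\label{sec:plane}

Every lattice polygon $P$ has a regular unimodular triangulation: lift all its lattice points to a strictly convex surface and perturb the heights slightly. So $2P$ is maximally positive. To reach $mP$ for any $m\geq3$, we extend the system on $2P$ across a chain of trapezoids. This requires some information on the edges.

\begin{lemma}\label{lem:edges}
Let $P$ be a lattice polygon. There are polynomials $f,g$ supported on $2P$, with $\Vol(2P)$ non-degenerate positive common zeros, which have the following property. Let $E=[v,v+\ell b]$ be an edge of $P$, with $b$ primitive, and write the truncations of $f$ and $g$ to $2E$ as $x^{2v}f_E(x^b)$ and $x^{2v}g_E(x^b)$. Then $g_E(0)>0$, the polynomial $g_E$ has $2\ell$ simple positive roots, and $f_E$ is positive at each of them.
\end{lemma}

\begin{proof}
Take $f=q_{1,t}$ and $g=q_{2,t}$ for a regular unimodular triangulation, with $s>\rho^2$ large and $t$ small. Clearly $g_E(0)>0$. The edge $E$ is divided into $\ell$ primitive segments $[v_i,v_{i'}]$. Apply the proof of Lemma~\ref{lem:viro} in dimension one. Each segment gives two simple positive roots of $g_E$ which, after rescaling, tend to the solutions of
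\[
s^{2(i'-i)}x^{v_{i'}-v_i}=\rho^{\pm1}.
\]
Under the same rescaling, and up to a positive factor, $f_E$ tends to $1-3T+T^2$ with $T=s^{i'-i}x^{v_{i'}-v_i}$. At the limit roots we have $T=s^{i-i'}\rho^{\pm1}$. This lies outside $[\rho^{-1},\rho]$, so the limit value of $f_E$ is positive.
\end{proof}

We also use the following case of Lemma~\ref{lem:viro}, with $t=1/R$ and strictly convex heights $-k(h-k)$. If $(-1)^kc_k>0$ for $k=0,\ldots,h$, then for large $R$,
\begin{equation}\label{eq:alternate}
\sum_{k=0}^hc_kR^{k(h-k)}z^k\quad\text{has $h$ simple positive roots.}
\end{equation}

\begin{theorem}\label{thm:plane}
For every lattice polygon $P$ and every $m\geq2$, the polygon $mP$ is maximally positive.
\end{theorem}

\begin{proof}
We may assume that $m\geq3$ and that the origin is a vertex of $P$. The edges $E_1,\ldots,E_r$ which do not contain the origin form a path, and we number and orient them along it. The polygon $mP$ is subdivided into $2P$ and the trapezoids $Q_i=\conv(2E_i\cup mE_i)$. We extend the polynomials $f,g$ of Lemma~\ref{lem:edges} to polynomials $F,G$ supported on $mP$, treating $Q_1,\ldots,Q_r$ in this order.

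\emph{The extension to $Q_i$.} Let $\ell$ be the lattice length of $E_i$. Choose affine lattice coordinates in which $2E_i$ goes from $(0,0)$ to $(2\ell,0)$, and $mE_i$ goes from $(a,h)$ to $(a+m\ell,h)$ with $h\geq1$. Then $\Vol(Q_i)=(2\ell+m\ell)h$. Let $(y,z)$ be the corresponding monomial coordinates on the positive quadrant. For $0<k\leq h$, the section of $Q_i$ at height $k$ has length greater than $2$. So we can choose a lattice point $(a_k,k)$ in its relative interior.

We let the truncations of $F$ and $G$ to $Q_i$, divided by the monomial of the first vertex of $2E_i$, be
\begin{align*}
F_i&=f_{E_i}(y)+\sum_{k=1}^{h-1}(-1)^kR^{k(h-k)}y^{a_k}z^k+\varphi_i(y)z^h,\\
G_i&=g_{E_i}(y)+\sum_{k=1}^{h}(-1)^kR^{k(h-k)}y^{a_k}z^k,
\end{align*}
where $R$ is large and
\[
\varphi_i(y)=c\,y^a\prod_{j=1}^{m\ell}\Big(1-\frac y{\eta_j}\Big).
\]
Here $c=1$ if $i=1$. If $i>1$, then $c\neq0$ is the coefficient already given to the common vertex of $mE_{i-1}$ and $mE_i$. The definitions on adjacent cells therefore agree.

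It remains to choose the distinct positive numbers $\eta_j$. If $(-1)^hc>0$, we take them all larger than the roots of $g_{E_i}$. Otherwise we take one of them smaller than these roots and the others larger. In both cases,
\[
(-1)^h\varphi_i(\xi)>0\ \text{ for every root $\xi$ of $g_{E_i}$},\qquad g_{E_i}(\eta_j)>0\ \text{ for every $j$}.
\]
The second inequality holds because $g_{E_i}(0)>0$ and $g_{E_i}$ has an even number of roots. By Lemma~\ref{lem:edges} and \eqref{eq:alternate}, for large $R$ each of the polynomials $F_i(\xi,z)$ and $G_i(\eta_j,z)$ has $h$ simple positive roots. Hence the two triangular systems
\begin{equation}\label{eq:two}
F_i=g_{E_i}=0\qquad\text{and}\qquad \varphi_i\,z^h=G_i=0
\end{equation}
have $2\ell h$ and $m\ell h$ non-degenerate positive solutions. Together they have $\Vol(Q_i)$.

\emph{Patchworking.} Let $\psi_i$ be the linear form equal to $1$ on $E_i$, and put
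\[
\nu=\max(0,\psi_1-2,\ldots,\psi_r-2).
\]
Use the heights $\nu$ for $F$ and $2\nu$ for $G$. On $mP$ we have $\nu\geq0$, $\nu-\psi_i\geq-2$ and $-\psi_i\geq-m$, with equality exactly on $2P$, $Q_i$ and $mE_i$ respectively. This determines where the functions in Lemma~\ref{lem:viro} are minimal:
\[
\begin{array}{c|c|c}
w&\nu+\langle w,\cdot\rangle&2\nu+\langle w,\cdot\rangle\\ \hline
0&2P&2P\\
-\psi_i&Q_i&2E_i\\
-2\psi_i&mE_i&Q_i
\end{array}
\]
These weights are distinct. They give the system $f=g=0$ and the systems \eqref{eq:two}. We obtain $\Vol(2P)+\sum_i\Vol(Q_i)=\Vol(mP)$ non-degenerate positive solutions.
\end{proof}

The condition $m\geq2$ cannot be dropped. For $n\geq1$, let
\[
P_n=\conv\{(0,1),(1,-1),(n+1,0)\}.
\]
This triangle has volume $2n+1$. Its lattice points are $(0,1)$, $(1,-1)$ and $(i,0)$ for $1\leq i\leq n+1$. The case $n=1$ of the next statement is covered by \cite{B}.

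\begin{proposition}\label{prop:triangles}
The triangle $P_n$ is maximally positive if and only if $n$ is even.
\end{proposition}

\begin{proof}
Up to linear combinations, a general system supported on $P_n$ reads
\[
y=x\alpha(x),\qquad x/y=x\beta(x),
\]
with $\alpha$ and $\beta$ of degree $n$. Put $Q=x\alpha\beta$. Positive solutions correspond to the positive roots of $Q-1$ at which $\alpha>0$.

Suppose that there are $2n+1$ such roots $r_1<\dots<r_{2n+1}$. By Rolle's theorem, $Q'$ has $2n$ simple roots, all between $r_1$ and $r_{2n+1}$. So it has the same constant sign on $(-\infty,r_1]$ and on $[r_{2n+1},\infty)$. This sign is positive since $Q(0)=0<Q(r_1)$. Hence the only root of $Q$ in these two half-lines is the simple root $0$, and $\alpha$ does not vanish there. As $\alpha$ is positive at $r_1$ and $r_{2n+1}$, it is positive near $\pm\infty$, and $n$ is even.

Conversely, let $n$ be even, take distinct numbers $r_i$ close to $1$, and put $Q=1+\prod_i(x/r_i-1)$. Then $Q(0)=0$, and $Q$ is close to $1+(x-1)^{2n+1}$. So $Q/x$ is a product of $n$ positive quadratic polynomials. Give half of them to $\alpha$ and half to $\beta$.
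\end{proof}

This completes the proof of Theorem~\ref{thm:B}. In a unimodular triangulation of $P_n$, the interior vertex $(1,0)$ has exactly three neighbors, so the triangulation is not balanced. The even values of $n$ thus show that the criterion of \cite{BSp} is not necessary, even when all lattice points of the polytope are allowed.

\section{Sections on real toric varieties}\label{sec:top}

Theorem~\ref{thm:A} is obvious for $d=1$, so from now on $d\geq2$. We fix $P$ and $U$. Let $X$ be the normal projective toric variety of $P$, defined over $\R$, and let $L$ be the associated line bundle. We use the following standard facts \cite{CLS}. The bundle $L$ is ample and globally generated, and its degree is $\Vol(P)$. The space $V_m$ of real sections of $L^m$ is the space of real Laurent polynomials supported on $mP$. The orbits of dimension $d$ and $d-1$ form a smooth open subset of $X$.

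Let $L_\R$ be the real line bundle induced by $L$ on $X(\R)$, and put $\mathcal E=L_\R^{\oplus d}$. For odd $m$, a system on $mP$ defines a section of $\mathcal E$. A maximally positive system can exist only if the zeros of some section of $\mathcal E$ all lie in the positive orthant. We show that this condition always holds.

We recall the cell structure of $X(\R)$ \cite[Chapter~11, \S5]{GKZ}. Let $G=\Hom(\Z^d,\{\pm1\})$. For a face $F$ of $P$, let $G_F$ be the subgroup of elements which are trivial on the lattice vectors parallel to $F$, and let $a_F$ be a lattice point of $F$. The space $X(\R)$ is the quotient of $G\times P$ obtained by identifying $(g,p)$ with $(g\gamma,p)$ whenever $p\in F$ and $\gamma\in G_F$. The line bundle is trivialized over the nonnegative part of $X(\R)$ by the sum of the monomials of $P$. Consequently, a continuous section of $\mathcal E$ is a family of continuous maps $s_g:P\to\R^d$, indexed by $g\in G$, such that
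\begin{equation}\label{eq:section}
s_{g\gamma}(p)=\gamma(a_F)\,s_g(p)\qquad\text{for }p\in F,\ \gamma\in G_F .
\end{equation}

\begin{proposition}\label{prop:top}
The bundle $\mathcal E$ has a continuous section with no zero outside $U$.
\end{proposition}

\begin{proof}
For a facet $F$, the group $G_F$ has order two. Let $H\subset G$ be generated by these groups. Let $X^\circ$ be the union of the open cells of dimension $d$ and $d-1$. It is an open subset of $X(\R)$ and a manifold.

\emph{First case: $H=G$.} Then $X^\circ$ is connected. Taking $d$ general elements of $V_1$ gives a section of $\mathcal E$ with finitely many zeros, all in the torus. Since $d\geq2$, there is an isotopy with compact support in $X^\circ$ which moves these points into $U$. It extends by the identity to $X(\R)$. Pulling back by a homeomorphism isotopic to the identity does not change the isomorphism class of $\mathcal E$. So we obtain a section whose zeros are in $U$.

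\emph{Second case: $H\neq G$.} We construct a section with no zero at all. For each face $F$, let $H_F\subset G_F$ be generated by the groups $G_{F'}$ of the facets $F'$ containing $F$. Its rank $\rk H_F$ over $\Z/2\Z$ is at most $d-1$. Let $Y$ be the cell complex defined like $X(\R)$, with $H_F$ in place of $G_F$. The natural map $\pi:Y\to X(\R)$ is injective over $X^\circ$. Sections of $\pi^*\mathcal E$ are described by \eqref{eq:section} with $\gamma\in H_F$.

Let $\alpha_F$ be the character $\gamma\mapsto\gamma(a_F)$ of $H_F$. Extend it to a character $\chi_F$ of $G$, making a choice which depends only on the pair $(H_F,\alpha_F)$. Let $\lambda_F(p)$ be the barycentric coordinates of $p$ in the barycentric subdivision of $P$, and let $e_0,\ldots,e_{d-1}$ be a basis of $\R^d$. Define
\[
s_g(p)=\sum_F\lambda_F(p)\,\chi_F(g)\,e_{\rk H_F}.
\]
If $p\in F$, only faces $F'\subset F$ contribute. For these, $H_{F'}$ contains $H_F$ and $\alpha_{F'}$ extends $\alpha_F$. Hence $s$ is a section of $\pi^*\mathcal E$. Moreover, the faces with $\lambda_F(p)>0$ form a chain. If two of them give the same rank, they have the same pair $(H_F,\alpha_F)$, hence the same $\chi_F$. There is therefore no cancellation in the sum, and $s$ vanishes nowhere.

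It remains to descend to $X(\R)$. Let $X'$ and $Y'=\pi^{-1}(X')$ be the skeleta of dimension $d-2$. Since $\R^d\setminus\{0\}$ is $(d-2)$-connected, $\mathcal E$ has a nowhere vanishing section $s'$ over $X'$. For the same reason, $s|_{Y'}$ is homotopic to $\pi^*s'$ through nowhere vanishing sections. Extending this homotopy to $Y$, we may assume that $s=\pi^*s'$ on $Y'$. Then $s$ is constant on the fibers of the quotient map $\pi$, and it defines a nowhere vanishing section of $\mathcal E$.
\end{proof}

\begin{corollary}\label{cor:odd}
For some odd integer $a$ such that $L^a$ is very ample, there is a nonempty open set of tuples $(g_1,\ldots,g_d)\in V_a^d$ which have a common zero in $U$ and no common zero in $X(\R)\setminus U$.
\end{corollary}

\begin{proof}
Take the section of Proposition~\ref{prop:top}. Modify it on a compact subset of $U$ so that, in a trivialization, it equals $x-p$ on a closed ball centered at a point $p\in U$. Every uniformly close section has a zero in this ball, by Brouwer's theorem. It has no zero in the compact set $X(\R)\setminus U$.

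Embed $X$ in $\mathbb P^n$ by a very ample odd power $L^{a'}$. The square of a real line bundle is trivial. So the components of our section can be viewed as odd continuous functions on the preimage of $X(\R)$ in the unit sphere of $\R^{n+1}$. By the Weierstrass theorem they can be approximated by odd polynomials. Multiplying their homogeneous parts by powers of the sum of the squares of the coordinates, we get forms of a common odd degree $a''$. Take $a=a'a''$.
\end{proof}

\section{Large dilates}\label{sec:large}

We now pass from continuous sections to systems without non-real solutions. Let $C$ be a smooth, projective, geometrically connected curve over $\R$. A real divisor is \emph{even} on a connected component of $C(\R)$ if the sum of its multiplicities on that component is even. A real rational function changes sign an even number of times along a circle. So this property depends only on the divisor class, and it makes sense for line bundles.

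\begin{lemma}[after Scheiderer \cite{Sch}]\label{lem:curve}
Let $W$ be a nonempty open subset of $C(\R)$. There is an integer $n_0$ with the following property. Every real divisor $D$ of degree $n\geq n_0$, which is even on each component of $C(\R)$ disjoint from $W$, is linearly equivalent to a sum of $n$ distinct points of $W$.
\end{lemma}

\begin{proof}
The case of genus zero is clear, so assume that $C$ has genus $g\geq1$. Let $J$ be the identity component of the group of real points of the Jacobian. It is a compact connected Lie group of dimension $g$.

A real divisor of degree zero which is even on every component has its class in $J$. Indeed, by moving its real points to one base point on each component, we deform it into an integer combination of divisors $z+\bar z$ with $z\in C(\C)$. Since $C(\C)$ is connected, we can then move all the points $z$ to the same place, and we reach the zero divisor.

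Fix an open arc $A\subset W$ and a point $p_0\in A$. Consider the map
\[
\Phi:A^g\to J,\qquad (p_1,\ldots,p_g)\mapsto\Big[\sum_i(p_i-p_0)\Big].
\]
No nonzero holomorphic form vanishes identically on $A$. So $\Phi$ restricts to a diffeomorphism from a nonempty open set $\Omega$, consisting of tuples of distinct points, onto an open set $B\subset J$. As $J$ is compact and connected, there is $k\geq3$ such that every element of $J$ is a sum of $k$ elements of $B$. Let $n_0$ be $kg$ plus the number of components of $C(\R)$.

Given $D$, choose $n-kg$ distinct points $q_i\in W$ as follows. Take one on each component which does not contain $A$ and on which $D$ is odd, and take the others in $A$. The divisor $D'=D-\sum q_i-kg\,p_0$ has degree zero and is even on the components not containing $A$. It is then even on the last component too, so $[D']\in J$. Hence
\[
M=\{(u_1,\ldots,u_k)\in\Omega^k:\ \Phi(u_1)+\dots+\Phi(u_k)=[D']\}
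\]
is a nonempty manifold. Since $k\geq3$, its projection to any two factors is a submersion. Therefore the condition that two tuples $u_j$ share a point, or that one of them contains some $q_i$, defines a closed nowhere dense subset of $M$. An element of $M$ outside these subsets gives, together with the $q_i$, the required $n$ distinct points.
\end{proof}

\begin{definition}
A finite family of sections $f_i\in V_{m_i}$ is \emph{split over $U$} if the zero divisors of any $d$ of them meet transversally and all their complex intersection points lie in $U$. The family is \emph{general} if
\begin{enumerate}
\item any $d-1$ of these divisors intersect in a smooth geometrically connected curve contained in the smooth locus of $X$;
\item no $d+1$ of them have a common point.
\end{enumerate}
\end{definition}

Being split over $U$ is an open condition. Indeed, each intersection point persists under a small perturbation and stays real by uniqueness, and no other point appears because $X(\C)$ is compact. If all the $L^{m_i}$ are very ample, general families are dense. This follows from Bertini's theorems, since the singular locus of $X$ has codimension at least two.

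\begin{proposition}\label{prop:extend}
Let $f_1,\ldots,f_n$, with $n\geq d-1$, be a general family which is split over $U$. For each set $I$ of $d-1$ indices, let $C_I$ be the corresponding curve, and assume that it meets $U$. Let $m$ be sufficiently large, and assume that $L^m$ is even on every component of every $C_I(\R)$ which is disjoint from $U$. Then there is $f\in V_m$ such that $f_1,\ldots,f_n,f$ is split over $U$.
\end{proposition}

\begin{proof}
Let $Z$ be the reduced union of the curves $C_I$. Let $S\subset U$ be the finite set of points lying on $d$ of the divisors, and put $S_I=S\cap C_I$. Two different curves $C_I$ meet only in $S$. At a point of $S$, exactly $d$ of the sections vanish, and their local equations form a system of coordinates. In these coordinates $Z$ is the union of the coordinate axes.

Apply Lemma~\ref{lem:curve} to $L^m|_{C_I}(-S_I)$ and $W=(C_I(\R)\cap U)\setminus S_I$. We get a real section $s_I$ of $L^m|_{C_I}$ whose zeros are simple, lie in $U$, and include $S_I$. Functions on the coordinate axes which all vanish at the origin glue to a function on their union. Hence the $s_I$ glue to a section of $L^m|_Z$. For large $m$, Serre's theorem gives $H^1(X,\mathcal I_Z\otimes L^m)=0$, so this section is the restriction of some $f\in V_m$. The divisor of $f$ meets each $C_I$ transversally, and only at points of $U$.
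\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose a general tuple $(g_1,\ldots,g_d)$ in the open set of Corollary~\ref{cor:odd}. The curve $C$ defined by $g_1,\ldots,g_{d-1}$ meets $U$. The section $g_d$ has no zero on the components of $C(\R)$ disjoint from $U$. Since $a$ is odd, $L$ is even on these components. By Proposition~\ref{prop:extend} with $n=d-1$, we can replace $g_d$ by a section of large odd degree so that the family becomes split over $U$. We now have $g_i\in V_{a_i}$ with every $a_i$ odd.

We next add $d$ sections $h_i\in V_{b_i}$, one at a time, where each $b_i$ is a large power of $2$. Before each step we perturb the family to make it general. Proposition~\ref{prop:extend} then applies. Indeed, each $C_I$ meets the ample divisor of another member of the family, necessarily in $U$, and the parity condition holds because $b_i$ is even. We end with a family $g_1,\ldots,g_d,h_1,\ldots,h_d$ which is split over $U$, and $a_i$ is coprime to $b_i$ for each $i$.

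Let $m_0=\max_ia_ib_i$. Every $m_i\geq m_0$ can be written $r_ia_i+s_ib_i$ with nonnegative integers $r_i,s_i$. Let $f_i\in V_{m_i}$ be the product of $r_i$ small perturbations of $g_i$ and $s_i$ small perturbations of $h_i$. We choose all these factors so that no $d+1$ of them have a common zero. By openness, any choice of one factor from each $f_i$ is split over $U$. At a common zero of $f_1,\ldots,f_d$, exactly one factor of each $f_i$ vanishes. So all common zeros in $X(\C)$ are non-degenerate and lie in $U$. Their number is the intersection number $m_1\cdots m_d\Vol(P)$. A last small perturbation makes the Newton polytope of $f_i$ equal to $m_iP$.
\end{proof}

The threshold $m_0$ must grow with the dimension.

\begin{example}
Let $P=\conv\{0,e_1,\ldots,e_{d-1},e_1+\dots+e_{d-1}+2e_d\}$, where $e_1,\ldots,e_d$ is the standard basis. Consider a lattice point of $mP$ whose last coordinate is odd. In the basis formed by the nonzero vertices of $P$, all its coordinates are nonnegative and belong to $\frac12+\Z$. This forces $m\geq d/2$. Hence for $m<d/2$, every system supported on $mP$ is invariant under $x_d\mapsto-x_d$, and $mP$ is not maximally positive.
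\end{example}

Theorem~\ref{thm:plane} answers the following two questions positively for $d=2$. We have not been able to settle either of them for $d\geq3$.

\begin{question}
Is there an integer $m_0(d)$ such that $mP$ is maximally positive for all lattice polytopes $P\subset\R^d$ and all $m\geq m_0(d)$?
\end{question}

\begin{question}
If $P$ has a regular unimodular triangulation, is $mP$ maximally positive for every odd $m\geq3$?
\end{question}

\end{document}
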